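\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\hk}{\hat\kappa^2}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\begin{center}
{\large\bf Exact Brane Cosmology with a Dynamically\\[2mm]
Stabilized Compact Extra Dimension}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a covariant 5-dimensional theory in which brane cosmology with a massive, dynamical radion can be treated without expanding in the energy density or in the displacement of the radion. A bulk scalar of unit gradient measures proper length along the extra dimension, and a brane potential for this scalar fixes the size. For any equation of state and any bulk and brane potentials, the Einstein equations reduce exactly to ordinary differential equations, whose solution gives the bulk metric and $\hat T^5_5$ explicitly. The single-brane compactification of Kanti, Kogan, Olive and Pospelov and the two-brane Randall--Sundrum model are special cases. We find a Lyapunov function for the reduced system. It yields an explicit set of initial data for which the bulk remains regular at all future times, the radion settles down, and the 4-dimensional Friedmann equation is recovered. A stiff potential fails to stabilize de Sitter solutions above a critical Hubble rate, which we determine. Finally, we diagonalize all linear perturbations of the flat vacuum and show that they can be free of ghosts and tachyons even for a single brane of positive tension.
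\end{abstract}

\section{Introduction}

A theory in which matter lives on a 3-brane has to reproduce the observed expansion of the Universe, and in five dimensions this is not automatic. A brane in an empty bulk expands with $H\propto\rho$, and a static compact dimension requires a second brane whose matter is correlated with ours \cite{BDL}. Both difficulties are tied to the radion, the field that describes the size of the extra dimension.

Kanti, Kogan, Olive and Pospelov observed that a bulk pressure $\hat T^5_5$ restores $H^2\propto\rho$ and permits compactification with only one brane \cite{kkop1}. In Ref.~\cite{kkop2} they identified this pressure with the response of the radion potential to matter on the brane. Their derivation is linear in $\rho$ and in the shift of the radion, and it neglects the motion of the radion. In their nonlinear solutions the radius is held constant by assumption and $\hat T^5_5$ is read off from the geometry. It was left open whether a dynamical radion would ever approach such a solution.

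Later work has followed three routes. The first keeps a finite radion mass, usually through the Goldberger--Wise mechanism \cite{GW} in the Randall--Sundrum model \cite{RS}, and expands in the density. This has been done to first order \cite{CGRT,CF} and to second order \cite{CV,second}. The second route is exact in the density but has a fixed radius, imposed by hand \cite{frozen} or realized on special solutions \cite{KLO}. The third treats the motion of the radion exactly, but in an empty bulk where it is not stabilized \cite{BDLr,VD}. With both stabilization and motion, the field equations are partial differential equations and have been integrated numerically \cite{code}. Cline and Vinet pointed to the need for exact solutions in the presence of the stabilizing field \cite{CV}.

The single-brane geometry raises a further question. A compact dimension with flat branes of positive total tension requires a bulk that violates the null energy condition \cite{GKL}. Models of this kind have been built with a bulk ghost \cite{Pos}, and others were found to contain a tachyon \cite{HKP,Smo} or a ghost \cite{YGZ}. Kanti, Olive and Pospelov noted that a sufficiently convex energy depending on the size of the dimension would stabilize the radion \cite{KOP}. They added it as a nonlocal term in the reduced action.

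Here we give a local, covariant theory in which the finite radion mass, the motion of the radion and the full backreaction are all treated exactly. We keep the linearly rising bulk scalar $\chi$ of Ref.~\cite{kkop2}, but fix the norm of its gradient with a Lagrange multiplier and put the elasticity on the brane. The value of $\chi$ on the brane is then the proper size $L$ of the dimension, and any brane potential $U(\chi)$ is a potential for $L$. The constraint is the spacelike version of the one used in mimetic gravity \cite{mim}, and has been applied before to static thick branes \cite{ZZZL}. Our bulk integration follows Refs.~\cite{kkop2,frozen}, and our description of the moving brane follows Ref.~\cite{BDLr}. The new points are that the equations close in the presence of a stabilizing force, and that the closed system has a monotonic quantity which controls its nonlinear evolution. We know of no earlier stabilized model with these properties.

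The theory is defined in section 2, and its cosmological equations are reduced in section 3. In section 4 we prove that the radion relaxes and that standard cosmology emerges, and we find the critical expansion rate. Section 5 specializes to a constant bulk energy and compares with earlier results. Inhomogeneous perturbations of the vacuum are treated in section 6, and section 7 contains our conclusions. The late-time estimates are proved in the Appendix.

\section{The Theoretical Framework}

The extra dimension is the orbifold $S^1/Z_2$. We work on a fundamental domain $M$ with two timelike boundaries. One of them, $\cB$, is our brane. The other, $\cB_0$, carries only a tension $\Lambda_0$, which may vanish. The action is
\begin{align}
S={}&2\int_M\!\sqrt{-G}\,\Big\{\frac{\hat R}{2\hk}-\Lambda_B(\chi)-\frac P2\big[(\partial\chi)^2-1\big]\Big\}+S_{GH}\nonumber\\
&-\int_{\cB_0}\!\sqrt{-g}\,\Lambda_0+\int_{\cB}\!\sqrt{-g}\,\big[{\cal L}_m-U(\chi)\big],\qquad \chi|_{\cB_0}=0 .
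\label{action}
\end{align}
Here $S_{GH}$ is the Gibbons--Hawking term, $P$ is a Lagrange multiplier, and $\Lambda_B$ and $U$ are smooth functions. Matter couples only to the induced metric, so its energy-momentum tensor $t_{\mu\nu}$ is conserved. If $\Lambda_0=0$ and $\Lambda_B$ is constant, the fields extend smoothly across $\cB_0$, with $\chi$ odd. This is the single-brane case.

The bulk equations are
\begin{equation}
\hat G_{MN}=\hk\big(P\,\partial_M\chi\,\partial_N\chi-\Lambda_BG_{MN}\big),\qquad(\partial\chi)^2=1 .
\label{bulk}
\end{equation}
The equation of $\chi$, namely $\nabla^M(P\,\partial_M\chi)=\Lambda_B'$, follows from these by the Bianchi identity. With $N$ the outward unit normal and $K_{\mu\nu}$ the extrinsic curvature, the conditions on $\cB$ are
\begin{equation}
K^\mu_\nu-\delta^\mu_\nu K=\frac{\hk}{2}\big(t^\mu_\nu-U\delta^\mu_\nu\big),\qquad 2P\,N^M\partial_M\chi=-U'(\chi).
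\label{junction}
\end{equation}
On $\cB_0$ only the first condition applies, with $t_{\mu\nu}=0$ and $U$ replaced by $\Lambda_0$.

We take $\chi$ smooth and positive in the interior. By the constraint it is the proper distance from $\cB_0$, so $y=\chi$ is a Gaussian normal coordinate. A spatially flat cosmology then has the form
\begin{equation}
ds^2=-n^2(t,y)\,dt^2+a^2(t,y)\,d\vec x^{\,2}+dy^2,\qquad 0\le y\le L(t).
\label{metric}
\end{equation}
In these coordinates $P$ appears only in $\hat T^5_5=P-\Lambda_B$.

Let $\mu^2(y)=-\hk\Lambda_B(y)/6$, which may have either sign. A prime denotes $\partial_y$, or the derivative of a function of one variable. The (05) equation says that $v=\partial_ta/n$ is independent of $y$. The (00) equation and the combination $\hat G_{ii}/a^2+\hat G_{00}/3n^2$ become
\begin{equation}
(a^2)''=4\mu^2a^2+2v^2,\qquad (an)''=4\mu^2an+2\,\partial_tv ,
\label{lin}
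\end{equation}
and the (55) equation is
\begin{equation}
\frac{a'}{a}\Big(\frac{a'}{a}+\frac{n'}{n}\Big)-\frac{v^2}{a^2}-\frac{\partial_tv}{an}=2\mu^2+\frac{\hk}{3}P .
\label{55}
\end{equation}
At $y=0$ we have $a'/a=n'/n=-\hk\Lambda_0/6$.

The static squared warp factor $\omega(y)$ solves $\omega''=4\mu^2\omega$ with $\omega(0)=1$ and $\omega'(0)=-\hk\Lambda_0/3$. We stay in the range where $\omega>0$ and define
\begin{equation}
k=\frac{\omega'}{2\omega},\qquad \ell=\frac1\omega\int_0^y\omega\,dz,\qquad \sigma=2\omega\int_0^y\frac{\ell}{\omega}\,dz .
\end{equation}
These functions obey
\begin{equation}
k'=2\mu^2-2k^2,\qquad \ell'=1-2k\ell .
\label{ric}
\end{equation}
Both equations in (\ref{lin}) have the form $Y''=4\mu^2Y+2j$, with $j$ independent of $y$ and $Y'(0)=2k(0)Y(0)$. Since $(\omega Y'-\omega'Y)'=2j\omega$, the solution satisfies
\begin{equation}
Y'=2kY+2j\ell,\qquad Y(y)=Y(0)\,\omega(y)+j\,\sigma(y).
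\label{Y}
\end{equation}

\section{Exact solution with a dynamical radion}

We choose $t$ to be proper time on the brane, and denote derivatives along the brane by a dot. Its motion is described by a rapidity $\theta$:
\begin{equation}
\dot L=s\equiv\sinh\theta,\qquad n(t,L)=c\equiv\cosh\theta .
\end{equation}
Let $a_b=a(t,L)$, and define on the brane
\begin{equation}
h=\frac va,\qquad u=\frac{a'}{a},\qquad \beta=\frac{\partial_tv}{an}.
\end{equation}
It is convenient to rescale the sources as
\begin{equation}
r=\frac{\hk}{6}\rho,\qquad q=\frac{\hk}{2}(\rho+p),\qquad W=\frac{\hk}{6}U,\qquad V=W-k .
\end{equation}
From now on $k,\ell,\sigma,W,V$ are evaluated at $L$ unless an argument is shown.

The first relation in (\ref{Y}), applied to $a^2$ and $an$, gives
\begin{equation}
u=k+\ell h^2,\qquad \frac{n'}{n}=2k+2\ell\beta-u .
\label{u}
\end{equation}
The Hubble rate on the brane and the derivative of $h=v/a_b$ are
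\begin{equation}
H=\frac{\dot a_b}{a_b}=hc+us,\qquad \dot h=c\beta-hH .
\label{hdot}
\end{equation}
The extrinsic curvature has spatial eigenvalue $hs+uc$ and temporal eigenvalue $\dot\theta+c\,n'/n$ \cite{BDLr}. Therefore (\ref{junction}) reads
\begin{equation}
hs+uc=W+r,\qquad \dot\theta+c\,\frac{n'}{n}=W+r-q,\qquad \frac{\hk}{3}P=-\frac{W'}{c}.
\label{j3}
\end{equation}

We now insert (\ref{u}) into (\ref{55}) and use (\ref{ric}). The result is $\hk P/3=-\Delta\beta-\ell'h^2-k'$, where
\begin{equation}
\Delta\equiv1-2\ell u=\ell'-2\ell^2h^2 .
\end{equation}
The last condition in (\ref{j3}) then determines $\beta$ algebraically,
\begin{equation}
\beta=\frac1\Delta\Big(\frac{W'}{c}-k'-\ell'h^2\Big).
\label{beta}
\end{equation}
This step closes the system. Eliminating $n'/n$ and $W+r$ from the second condition in (\ref{j3}), and using (\ref{hdot}), we arrive at
\begin{equation}
\boxed{\;\dot L=s,\qquad \dot h=c\beta-hH,\qquad \dot\theta+2\ell\dot h=\Delta hs-q,\qquad \dot r=-Hq\;}
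\label{ode}
\end{equation}
together with the constraint
\begin{equation}
W+r=hs+uc .
\label{con}
\end{equation}
Here $u$, $H$ and $\beta$ are the functions of $(L,\theta,h)$ given above. The constraint is preserved, because
\begin{align}
\frac{d}{dt}(hs+uc)&=H\dot\theta+(s+2\ell hc)\dot h+sc\,(k'+\ell'h^2)\nonumber\\
&=-Hq+sc\,(\Delta\beta+k'+\ell'h^2)=\dot r+\dot W .
\end{align}

The second relation in (\ref{Y}) gives the bulk metric,
\begin{align}
a^2(t,y)&=a_b^2\Big[\big(1-h^2\sigma\big)\frac{\omega(y)}{\omega(L)}+h^2\sigma(y)\Big],\nonumber\\
a(t,y)\,n(t,y)&=a_b\,c\Big[\big(1-\beta\sigma\big)\frac{\omega(y)}{\omega(L)}+\beta\,\sigma(y)\Big].
\label{sol}
\end{align}
The ratio $\sigma(y)/\omega(y)$ is increasing. After division by $\omega(y)$, each bracket is therefore monotonic in $y$ and positive at $y=L$. It follows that the metric is nondegenerate on $[0,L]$ exactly when
\begin{equation}
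h^2\sigma<1,\qquad\beta\sigma<1 .
\label{reg}
\end{equation}

Conversely, take a solution of (\ref{ode}) and (\ref{con}) with $\Delta\neq0$ that obeys (\ref{reg}). Set $\dot a_b=Ha_b$ and $v=ha_b$, so that $\partial_tv=a_bc\beta$, and define $a$ and $n$ by (\ref{sol}). Then (\ref{lin}) and the conditions at $y=0$ hold.

To check the (05) equation, compare $\frac12\partial_t(a^2)$ with $v\,an$. Both solve $Y''=4\mu^2Y+2v\,\partial_tv$ with the same condition at $y=0$. At $y=L$ they equal $a_b^2(H-us)$ and $a_b^2hc$, which agree. Their difference is thus a multiple of $\omega$ that vanishes at $L$, so $\partial_ta=nv$. Finally we define $P$ by (\ref{55}). Reversing the steps above gives (\ref{j3}), and the equation of $\chi$ follows from the Bianchi identity. We have shown the following.

\medskip
\noindent{\it Wherever $\Delta\neq0$, the regular solutions of the 5-dimensional theory of the form (\ref{metric}) are precisely the solutions of (\ref{ode}) and (\ref{con}) that obey (\ref{reg}), with the metric given by (\ref{sol}).}
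\medskip

No assumption was made about the equation of state, the size of $\rho$, or the velocity of the brane.

To write the Friedmann equation in terms of brane quantities, put $\varepsilon=\hk(\rho+U)/6$. Inverting $H=hc+us$ and $\varepsilon=hs+uc$ gives $h=Hc-\varepsilon s$ and $u=\varepsilon c-Hs$. The relation $u=k+\ell h^2$ becomes
\begin{equation}
\varepsilon\sqrt{1+\dot L^2}-H\dot L=k+\ell\Big(H\sqrt{1+\dot L^2}-\varepsilon\dot L\Big)^2 .
\label{fried}
\end{equation}
At $\dot L=0$ this is $H^2=(r+V)/\ell$. A flat vacuum is a point $L_0$ with $V=V'=0$, and its 4-dimensional gravitational coupling is
\begin{equation}
\kappa^2=8\pi G=\frac{\hk}{2\ell(L_0)} .
\end{equation}
Eliminating $\beta$ and $\dot h$ gives the exact equation of motion of the radion,
\begin{equation}
\frac{\Delta}{2\ell}\Big(\dot\theta+q-\Delta hs-2\ell hH\Big)+W'=c\,(k'+\ell'h^2).
\label{radion}
\end{equation}

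\section{Stabilization of the extra dimension}

In this section the matter is a finite sum of fluids with $\rho_i\ge0$ and $p_i=w_i\rho_i$, where the constants $w_i$ exceed $-1$. Each fluid is separately conserved. A cosmological constant on the brane is included in $U$.

\subsection{A monotonic quantity}

The rate $H$ is a poor measure of the energy, since it oscillates with the radion. We use instead
\begin{equation}
x=\ell h,\qquad X=x+\frac\theta2 .
\end{equation}
At fixed $L$ and $X$, the derivative of $hs+uc$ with respect to $\theta$ is $H-(s+2\ell hc)/2\ell=-s\Delta/2\ell$. Its value at $\theta=0$ is $k+X^2/\ell$. The constraint (\ref{con}) is therefore equivalent to
\begin{equation}
\frac{X^2}{\ell}=r+V+\cK,\qquad
\cK=\frac1{2\ell}\int_0^\theta\Big[\ell'-2\Big(X-\frac\vartheta2\Big)^2\Big]\sinh\vartheta\,d\vartheta .
\label{energy}
\end{equation}
This has the form of a 4-dimensional Friedmann equation, with $\cK$ as the kinetic energy of the radion. The third equation in (\ref{ode}) gives
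\begin{equation}
2\dot X=\frac s\ell\,\big(3\ell'x-2x^3\big)-q .
\label{Xdot}
\end{equation}
For $X>0$ we define
\begin{equation}
\cG=\frac{\ell^3}{X^2}-J(L),\qquad J(L)=2\int_0^L\ell^2\,dy .
\end{equation}
Differentiating and using (\ref{Xdot}), we find
\begin{equation}
\dot\cG=\frac{\ell^2}{X^3}\Big[\ell q+3s\int_x^X\big(\ell'-2z^2\big)\,dz\Big].
\label{mono}
\end{equation}
Now $X-x=\theta/2$ has the sign of $s$. Hence, whenever $2x^2<\ell'$ and $2X^2<\ell'$, we have $\dot\cG\ge0$, with equality only if $q=\theta=0$. The potential has dropped out of (\ref{mono}).

\subsection{Relaxation of the radion}

Let $I=[L_-,L_+]$, with $L_->0$, be an interval on which $\ell'>0$ and $V\ge0$. For a constant $g>0$ put
\begin{equation}
X_g(L)=\sqrt{\frac{\ell^3}{g+J}},\qquad b(L)=1+\sqrt{\frac{2}{\ell'}},\qquad V'_+=\max(V',0).
\end{equation}
Suppose that
\begin{align}
&X_g^2<\ell V&&\text{at }L=L_\pm,\label{A}\\
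&2bX_g<\sqrt{\ell'}&&\text{on }I,\label{B}\\
&\sigma b^2X_g^2<\ell^2,\qquad 2\sigma\Big(V'_++\frac{4|k'|X_g^2}{\ell'}\Big)<\ell'&&\text{on }I.\label{C}
\end{align}
Let $\cR$ be the set of states that obey the constraint and have
\begin{equation}
L\in I,\qquad 0<X\le X_g(L),\qquad 4x^2\le\ell' .
\end{equation}
The condition $X\le X_g$ is the same as $\cG\ge g$. We also define
\begin{equation}
\cF(L)=\ell V'-2V(\ell'-\ell V).
\end{equation}
Our main result on the nonlinear evolution is the following.

\medskip
\noindent{\it A solution that starts in $\cR$ exists and remains in $\cR$ for all future time. Its bulk metric is nondegenerate and has bounded curvature. If the zeros of $\cF$ in $I$ are isolated, then $L$ tends to one of them, $L_0$, while $\dot L\to0$, $\rho\to0$ and $H^2\to V(L_0)/\ell(L_0)$.}
\medskip

We first bound the variables in $\cR$. Both $4x^2$ and $4X^2$ are at most $\ell'$, so the bracket in (\ref{energy}) is at least $\ell'/2$, and $\cK\ge\ell'\theta^2/8\ell$. All three terms on the right of (\ref{energy}) are non-negative. Hence
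\begin{equation}
\theta^2\le\frac{8X^2}{\ell'},\qquad |x|\le bX<\frac{\sqrt{\ell'}}2,\qquad r+V\le\frac{X^2}{\ell},\qquad\Delta\ge\frac{\ell'}2 .
\label{bounds}
\end{equation}

These bounds close every exit from $\cR$. The inequality $4x^2\le\ell'$ is never saturated. By (\ref{A}), $L$ cannot reach $L_\pm$. By (\ref{B}), the conditions for $\dot\cG\ge0$ hold in a neighbourhood of each point of $\cR$, so $\cG\ge g$ persists. Lastly, (\ref{Xdot}) and (\ref{bounds}) give $|\dot X|\le CX^2$, so $X$ cannot vanish in finite time. The closure of $\cR$ is compact and the equations are smooth on it. The solution is therefore global.

Next we check the bulk. Using $1-1/c\le\theta^2/2$, we have
\begin{equation}
\Delta\beta=\frac{V'}{c}-k'\Big(1-\frac1c\Big)-\ell'h^2\le V'_++\frac{4|k'|X_g^2}{\ell'} .
\end{equation}
Together with (\ref{bounds}) and (\ref{C}), this shows that (\ref{reg}) holds uniformly in time. By (\ref{sol}), $a/a_b$ and $n$ lie between positive constants and have bounded $y$-derivatives. The orthonormal components of the Riemann tensor involve only these quantities, $h$ and $\beta$, so they are bounded.

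For the convergence we use LaSalle's principle: the limit set of a bounded orbit is connected and invariant, and a continuous monotonic function is constant on it. The function $1/\cG=X^2/(\ell^3-JX^2)$ is continuous on the closure of $\cR$ and non-increasing. There are two cases.

If $1/\cG\to0$, then $X\to0$, and by (\ref{bounds}) so do $\theta$, $h$, $r$ and $V$. Each limit point of $L$ is an interior zero of $V\ge0$. There $V'=0$, and hence $\cF=0$.

Otherwise $X>0$ on the limit set, and (\ref{mono}) forces $q=\theta=0$ on it. Then $r=0$, and (\ref{ode}) and (\ref{con}) give $\dot h=0$, $\beta=h^2$ and $\ell h^2=V$. Substituting these into (\ref{beta}) again gives $\cF=0$. In both cases connectedness reduces the limit set to one point, which completes the proof.

\medskip
The hypotheses can be met around every flat vacuum with $\ell'>0$ and $V''>0$. One first takes $I$ small enough that $V>0$ and $\cF\ne0$ away from $L_0$ and that $4\sigma V'_+<\ell'$, and then takes $g$ large. Section 5.3 gives an example in which $\cR$ is not small.

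For such a vacuum the approach to standard cosmology can be made quantitative. Let
\begin{equation}
\bar a=a_b\sqrt{\frac{\ell(L)}{\ell(L_0)}},\qquad \bar H=\frac{\dot{\bar a}}{\bar a}.
\end{equation}
This is the scale factor of the Einstein frame, differentiated with respect to brane time. If all $w_i\ge0$, we show in the Appendix that every solution converging to the vacuum has $\bar a\to\infty$ and
\begin{equation}
\bar H^2=\frac{\kappa^2}{3}\Big(\rho+\frac{\rho_*}{\bar a^3}\Big)+O(\bar a^{-9/2}),\qquad L-L_0=O(\bar a^{-3/2}),
\label{late}
\end{equation}
for some constant $\rho_*\ge0$. The oscillating radion thus contributes as dust. This behaviour is familiar from 4-dimensional effective theories, and here it follows from the 5-dimensional equations with a controlled remainder.

\subsection{The critical expansion rate}

Some upper limit on the expansion rate is unavoidable. Consider a de Sitter solution with $\cF(L_0)=0$, $H^2=V/\ell>0$ and $\Delta\neq0$. We perturb it by $\zeta=L-L_0$, keeping $\rho=0$.

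To first order, the constraint gives $h=\sqrt{V(L)/\ell(L)}-\theta/2\ell$, and
\begin{equation}
\dot h=\frac{{\cal N}}{\Delta}-hu\theta,\qquad {\cal N}(L,h)=V'-2\ell'h^2+2\ell^2h^4 .
\end{equation}
We have ${\cal N}(L,\sqrt{V/\ell})=\cF/\ell$ and $\partial_h{\cal N}=-4h\Delta$, so that ${\cal N}=(\cF'\zeta+2h\Delta\theta)/\ell$. The third equation in (\ref{ode}) then becomes
\begin{equation}
\ddot\zeta+3H\dot\zeta+m^2\zeta=0,\qquad m^2=\frac{2\cF'(L_0)}{\Delta}.
\label{dS}
\end{equation}

At fixed $L_0$ and $H$, the quantity $\cF'$ equals $\ell V''$ plus terms independent of $V''$. A sufficiently stiff potential therefore stabilizes the solution if $H<H_c$ and destabilizes it if $H>H_c$, where
\begin{equation}
H_c^2=\frac{\ell'}{2\ell^2}.
\label{Hc}
\end{equation}
Above $H_c$, increasing the stiffness makes the instability faster. An instability at large $H$ is also known for the Goldberger--Wise mechanism \cite{code}. In the present theory the stiff threshold is exact and depends only on the static geometry.

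As a check, take $U$ and $\Lambda_B$ constant, so that $P=0$. Then $\cF=2[\ell(W^2-\mu^2)-V]$ and $\cF'=2(\ell'H^2+k')$, which equals $-2\Delta H^2$ by (\ref{beta}). This gives $m^2=-4H^2$, the known mass of the unstabilized radion \cite{BDLr}.

\section{Solutions with a cosmological constant in the bulk}

For constant $\Lambda_B$, the equation of $\chi$ is $(a^3nP)'=0$. With (\ref{j3}) it gives, throughout the bulk,
\begin{equation}
\hat T^5_5(t,y)=-\Lambda_B-\frac{a_b^3}{2\,n(t,y)\,a^3(t,y)}\;U'(L).
\label{T55}
\end{equation}
The bulk pressure is thus the force exerted by the brane potential, and that force is given exactly by (\ref{radion}).

When $\dot L=\ddot L=0$, equation (\ref{radion}) reduces to
\begin{equation}
U'=\frac{6k'}{\hk}+\frac{\ell'}{2\ell}\,(\rho-3p)+\frac{\hk}{6}\,\rho\,(\rho+3p),
\label{static}
\end{equation}
where the vacuum energy $6V/\hk$ has been absorbed into $\rho$ and $p$. One may also make the dimension rigid, by imposing $\chi=L_0$ on $\cB$ in place of the second condition in (\ref{junction}). Then (\ref{T55}) holds at all times with $U'$ replaced by the right side of (\ref{static}). As we now see, this makes the thin-wall solutions of Ref.~\cite{kkop2} exact solutions of a covariant action. Our $L$ is their $b|y_{min}|$, and we set $\Lambda_0=0$ in the first three cases.

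\subsection{Negative cosmological constant}

Here $\omega=\cosh2\mu y$ and $\sigma=\mu^{-2}\sinh^2\mu y$. With $c_0=\tanh2\mu L$,
\begin{equation}
k=\mu c_0,\qquad \ell=\frac{c_0}{2\mu},\qquad \ell'=1-c_0^2,\qquad k'=2\mu^2\ell' .
\end{equation}
The vacuum has the positive tension $\Lambda_{br}=6\mu c_0/\hk$. Equations (\ref{T55}) and (\ref{static}) become
\begin{equation}
\hat T^5_5=|\Lambda_B|+\frac{\hk a_b^3}{12\,na^3}\Big\{-\rho(\rho+3p)+\Big(1-\frac1{c_0^2}\Big)\Lambda_{br}\,(2\Lambda_{br}+\rho-3p)\Big\}.
\end{equation}
This is the expression inferred from the geometry in Ref.~\cite{kkop2}, including its quadratic term. Since $\ell'>0$ for every $L$, section 4 applies at any radius. The critical rate is $H_c^2=2\mu^2/\sinh^22\mu L$.

\subsection{Positive cosmological constant}

We set $\mu=i\nu$, and positivity of $\omega=\cos2\nu y$ requires $2\nu L<\pi/2$. Then
\begin{equation}
k=-\nu\tan2\nu L,\qquad \ell=\frac{\tan2\nu L}{2\nu},\qquad \ell'=\frac1{\cos^22\nu L}>0 .
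\end{equation}
The vacuum tension is negative. Section 4 again applies, and $H_c^2=2\nu^2/\sin^22\nu L$.

\subsection{Zero cosmological constant}

Now $k=0$, $\ell=L$ and $\sigma=L^2$. The leading term of (\ref{static}) gives $\hat T^5_5=(-\rho+3p)/4L$, the central formula of Ref.~\cite{kkop2}. The de Sitter solutions are regular for $H^2L^2<1$, but by (\ref{Hc}) a stiff potential holds them only for $H^2L^2<1/2$.

As an example of section 4.2, take
\begin{equation}
V=\frac{(L-L_0)^2}{4L_0^3},\qquad I=\Big[\frac23L_0,\frac43L_0\Big],\qquad g=64L_0^3 .
\end{equation}
On $I$ we have $X_g^2<L^3/g\le1/27$. At the two ends $LV$ equals $1/54$ and $1/27$, while $L^3/g$ equals $1/216$ and $1/27$, so (\ref{A}) holds. Conditions (\ref{B}) and (\ref{C}) follow from $2(1+\sqrt2)<\sqrt{27}$ and $2L^2V'\le16/27$. For $L\neq L_0$, the ratio $\cF/2V=L_0/(L-L_0)+LV$ does not vanish on $I$.

Every state in $\cR$ therefore relaxes to $L_0$. This includes a brane at rest at $L_0$ with $0<HL_0\le0.12$. It also includes an empty expanding brane released from rest at $1.3L_0$.

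The formula $\hat T^5_5=(-\rho+3p)/4L$ is not, in general, a pointwise late-time law. If $\rho_*>0$, the estimates of the Appendix show that $L-L_0$ oscillates with amplitude of order $\bar a^{-3/2}$. By (\ref{T55}) so does $\hat T^5_5$, whereas $\rho-3p=O(\bar a^{-3})$. The Friedmann law (\ref{late}) holds nevertheless.

\subsection{Two branes}

The choice $\Lambda_B<0$ and $\Lambda_0=6\mu/\hk$ gives the Randall--Sundrum model, with matter on the TeV brane:
\begin{equation}
\omega=e^{-2\mu y},\qquad k=-\mu,\qquad \ell=\frac{e^{2\mu L}-1}{2\mu},\qquad \ell'=e^{2\mu L}.
\end{equation}
In this case $P=0$ in the vacuum. Equations (\ref{ode}) and (\ref{sol}) describe its stabilized cosmology exactly.

For comparison with perturbation theory, we formally expand a non-oscillating solution with $p=w\rho$. At leading order (\ref{radion}) gives $\zeta=(1-3w)r/m_r^2$, where $m_r^2=2\ell V''/\ell'$. Thus $\dot\zeta=-3(1+w)H\zeta$. Through second order in $\rho$, equation (\ref{fried}) is $\ell H^2+\ell'H\dot\zeta=r+V$, and we obtain
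\begin{equation}
H^2=\frac{8\pi G}{3}\Big[\rho+\frac{6\pi G}{m_r^2}\,e^{2\mu L_0}(1+w)(1-3w)\,\rho^2+\dots\Big].
\end{equation}
This agrees with the leading correction that Cline and Vinet found for a light Goldberger--Wise radion \cite{CV}.

\section{Perturbations of the vacuum}

In a flat vacuum, (\ref{55}) gives $P=-3k'/\hk$. For the positive-tension brane of section 5.1 this is negative, as the sum rule of Ref.~\cite{GKL} demands. We must therefore check that no ghost accompanies the violation of the null energy condition. We allow general $\Lambda_B(\chi)$ and $\Lambda_0$, assuming only $\ell'(L_0)\ne0$.

Rescale the coordinates so that $\omega(L_0)=1$. Every perturbation can be written with $\chi=y$ and
\begin{equation}
ds^2=\omega(y)\,(\eta_{\mu\nu}+f_{\mu\nu})\,dx^\mu dx^\nu+dy^2,\qquad L=L_0+\zeta(x).
\end{equation}
Let $f=f^\mu_\mu$ and $\bar f_{\mu\nu}=f_{\mu\nu}-\eta_{\mu\nu}f$. We write $G^{(1)}_{\mu\nu}$ and $R^{(1)}$ for the linearized 4-dimensional Einstein tensor and scalar curvature, and include a conserved brane source $t_{\mu\nu}$.

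On a surface of constant $y$ we have $K^\mu_\nu=k\delta^\mu_\nu+\frac12f'^\mu_\nu$, and
\begin{equation}
\hat G^\mu_\nu=G^{(4)\mu}_{\ \ \ \ \nu}-(K^\mu_\nu-\delta^\mu_\nu K)'-KK^\mu_\nu+\tfrac12\delta^\mu_\nu\big(K^2+K^\alpha_\beta K^\beta_\alpha\big).
\end{equation}
On the displaced brane, $K^\mu_\nu$ acquires the extra term $k'\zeta\delta^\mu_\nu-\partial^\mu\partial_\nu\zeta$. Using $V'=0$, the $(\mu\nu)$ equations and their boundary conditions become
\begin{gather}
(\omega^2\bar f'_{\mu\nu})'=2\omega\,G^{(1)}_{\mu\nu}[f],\qquad \bar f'_{\mu\nu}(0)=0,\nonumber\\
\bar f'_{\mu\nu}(L_0)=2(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\zeta+\hk t_{\mu\nu}.
\label{pert}
\end{gather}
Their divergence gives $\partial^\mu\bar f'_{\mu\nu}=0$, which is the $(\mu5)$ equation. The (55) equation determines $P$:
\begin{equation}
\hk P=-3k'-\frac{R^{(1)}}{2\omega}+\frac32kf' .
\end{equation}
The only remaining equation is the second condition in (\ref{junction}), which reads
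\begin{equation}
R^{(1)}-3kf'=6V''\zeta\qquad\text{at }y=L_0 .
\label{chij}
\end{equation}

Since $R^{(1)}=\partial^\mu\partial^\nu\bar f_{\mu\nu}$, the $(\mu5)$ equation makes $R^{(1)}$ independent of $y$. We can then integrate the trace of (\ref{pert}) across the bulk, with the result
\begin{equation}
2\ell R^{(1)}=3f'(L_0)=6\Box\zeta-\hk t^\mu_\mu .
\end{equation}
Inserting this into (\ref{chij}) and using $1-2k\ell=\ell'$, we find
\begin{equation}
(\Box-m_r^2)\,\zeta=\frac{\hk}{6}\,t^\mu_\mu,\qquad m_r^2=\frac{2\ell V''}{\ell'} .
\label{KG}
\end{equation}

For the metric we use the complete set of modes
\begin{equation}
-(\omega^2\psi_n')'=m_n^2\,\omega\,\psi_n,\qquad \psi_n'(0)=\psi_n'(L_0)=0,
\end{equation}
orthonormal with weight $\omega$. The lowest mode is $\psi_0=\ell^{-1/2}$, with $m_0=0$. All others have $m_n^2=\int\omega^2\psi_n'^2\,dy>0$. No $\psi_n(L_0)$ vanishes, since $\psi_n'(L_0)=0$. Projecting (\ref{pert}) on $\psi_n$ gives
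\begin{equation}
2G^{(1)}_{\mu\nu}[f^{(n)}]+m_n^2\bar f^{(n)}_{\mu\nu}=\psi_n(L_0)\big[\hk t_{\mu\nu}+2(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\zeta\big].
\end{equation}
The terms in $\zeta$ are removed by the shifts
\begin{equation}
f^{(0)}_{\mu\nu}=F^{(0)}_{\mu\nu}-\psi_0\,\zeta\,\eta_{\mu\nu},\qquad
f^{(n)}_{\mu\nu}=F^{(n)}_{\mu\nu}+\frac{2\psi_n(L_0)}{m_n^2}\,\partial_\mu\partial_\nu\zeta\quad(n\ge1).
\end{equation}
These shifts contain no inverse derivatives, so no mode is lost at special momenta.

Up to a 4-dimensional gauge transformation, the perturbation of the induced metric is
\begin{equation}
\delta g_{\mu\nu}=f_{\mu\nu}(L_0)+2k\zeta\eta_{\mu\nu}=\sum_n\psi_n(L_0)F^{(n)}_{\mu\nu}-\frac{\ell'}{\ell}\,\zeta\,\eta_{\mu\nu}.
\end{equation}
Matter couples through $\frac12t^{\mu\nu}\delta g_{\mu\nu}$. Every field appears in this coupling, so the sourced equations fix the sign and normalization of each kinetic term:
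\begin{align}
{\cal L}^{(2)}={}&-\frac1{2\hk}\sum_nF^{(n)\mu\nu}\Big(G^{(1)}_{\mu\nu}[F^{(n)}]+\frac{m_n^2}{2}\bar F^{(n)}_{\mu\nu}\Big)\nonumber\\
&-\frac{3\ell'}{2\hk\ell}\Big[(\partial\zeta)^2+m_r^2\zeta^2\Big]+\frac12t^{\mu\nu}\delta g_{\mu\nu}.
\end{align}
The first line describes a massless graviton and Fierz--Pauli gravitons, all of positive norm. Such a tower is familiar from deconstructions with a fixed lapse \cite{dRMT}. We conclude:

\medskip
\noindent{\it The linear spectrum consists of a massless graviton, a tower of massive gravitons and one radion. It has no ghost if and only if $\ell'(L_0)>0$. In that case all modes other than the graviton have positive squared mass if and only if $V''(L_0)>0$.}
\medskip

These are the same two conditions that gave nonlinear stability in section 4.2. The first holds for all the single-brane vacua of section 5. For the geometry of section 5.4 with $V''=0$, the radion coupling corresponds to the Brans--Dicke parameter $\frac32(e^{-2\mu L_0}-1)$, in agreement with Ref.~\cite{GT}.

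It matters here that the constraint is imposed exactly. If it is replaced by a Lagrangian that is a function of $(\partial\chi)^2$, as in Ref.~\cite{kkop2}, the fluctuation $\delta\chi$ propagates in the bulk. On a fixed metric its kinetic term is $-\frac12P\,\partial_\mu\delta\chi\,\partial^\mu\delta\chi$, which has the wrong sign for $P<0$. The theory (\ref{action}) has no such mode, and we do not obtain it as a limit of that one.

\section{Conclusions}

The idea that $\hat T^5_5$ is the reaction of a stabilizing potential to matter on the brane was established in Ref.~\cite{kkop2} at linear order and for a radion at rest. In the theory (\ref{action}) it holds exactly, in the form (\ref{T55}). The whole 5-dimensional cosmology is governed by the ordinary differential equations (\ref{ode}), for arbitrary matter and potentials, with one brane or two.

The monotonic function $\cG$ shows that the stabilized state is actually reached. From an explicit set of initial data the bulk stays regular, the radion relaxes, and for ordinary matter the expansion approaches the standard law (\ref{late}). A stiff potential ceases to stabilize de Sitter solutions at $H^2=\ell'/2\ell^2$. With $V''>0$ the flat vacuum has a healthy linear spectrum, even when its only brane has positive tension.

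These results have definite limits. They concern the constrained scalar, and we do not claim that a canonical Goldberger--Wise field can be solved in the same way. The constraint describes an ideally rigid medium, whose stress adjusts instantaneously along the extra dimension, and we have not given it a microscopic origin. The nonlinear results are for homogeneous, spatially flat branes, with no matter on $\cB_0$. Inhomogeneous perturbations have been analysed only about the flat vacuum. The explicit backgrounds (\ref{sol}) provide a starting point for extending that analysis to an expanding brane.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}

Here we prove (\ref{late}). Consider a solution in $\cR$ that tends to a vacuum with $V=V'=0$ and $V''>0$, and let all $w_i\ge0$. A subscript 0 denotes a value at $L_0$, and $\cE=V+\cK$ is the energy of the radion.

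At late times, (\ref{bounds}) shows that $\zeta$, $\theta$, $h$ and $H$ are $O(X)$, while $r$, $q$ and $\cE$ are $O(X^2)$. Also $\dot X=O(X^2)$ and $\dot\rho_i=O(X^3)$. From (\ref{beta}), (\ref{ode}) and (\ref{energy}),
\begin{equation}
\dot\zeta=\theta+O(X^3),\qquad \dot\theta=-m_r^2\zeta+O(X^2),\qquad \cK=\frac{\ell'\theta^2}{4\ell}+O(X^4).
\label{a1}
\end{equation}
Since $H=h+k\theta+O(X^3)$ and $\ell'/2\ell=1/2\ell-k$, we have
\begin{equation}
\bar H=H+\frac{\dot\ell}{2\ell}=\frac X\ell+O(X^3).
\label{a2}
\end{equation}
The bound $\dot X\ge-CX^2$ implies $\int X\,dt=\infty$. Thus $N=\ln\bar a$ eventually increases, and it tends to infinity.

We differentiate $\cE=X^2/\ell-r$, using (\ref{Xdot}), (\ref{a2}) and $x=X-\theta/2$. With $D=2r-q/2$, the result is
\begin{align}
\dot\cE&=\frac{\dot\ell}{\ell}\Big[\frac{3Xx-X^2}{\ell}-\frac q2\Big]+O(X^5)\nonumber\\
&=\frac{\dot\ell}{\ell}\,(2\cE+D)-6\bar H\cK+O(X^5).
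\end{align}
In particular $\dot\cE$ and $\dot D$ are $O(X^3)$. The oscillating terms are total derivatives to the accuracy we need:
\begin{align}
\frac{d}{dt}\Big[\frac{\ell_0'}{\ell_0}\,\zeta\,(2\cE+D)\Big]&=\frac{\dot\ell}{\ell}\,(2\cE+D)+O(X^4),\\
\frac{d}{dt}\Big[\frac{\ell_0'}{4\ell_0^2}\,X\zeta\theta\Big]&=\bar H\,(\cK-V)+O(X^4).
\end{align}
The second line uses (\ref{a1}) and $V=\ell_0'm_r^2\zeta^2/4\ell_0+O(X^3)$. The corrected energy
\begin{equation}
\tilde\cE=\cE-\frac{\ell_0'}{\ell_0}\,\zeta\,(2\cE+D)+\frac{3\ell_0'}{4\ell_0^2}\,X\zeta\theta=\cE+O(X^3)
\end{equation}
therefore obeys
\begin{equation}
\frac{d\tilde\cE}{dN}=-3\tilde\cE+O(X^3).
\label{a7}
\end{equation}

For small $X$, equation (\ref{energy}) gives $X^2\le C(r+|\tilde\cE|)$, and $r=O(e^{-3N})$. Because $X\to0$, Gronwall's inequality applied to (\ref{a7}) yields $X^2=O(e^{-(3-\delta)N})$ for every $\delta>0$. For $\delta<1$ the function $e^{3N}X^3$ is integrable, so $e^{3N}\tilde\cE$ has a finite limit $\cE_*$.

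This improves the bound to $X^2=O(e^{-3N})$. Using (\ref{a7}) once more, we obtain
\begin{equation}
\cE=\cE_*\,\bar a^{-3}+O(\bar a^{-9/2}),
\end{equation}
and $\cE_*\ge0$ because $\cE\ge0$. Finally, (\ref{a2}) and (\ref{energy}) give $\bar H^2=(r+\cE)/\ell_0+O(X^3)$. Together with $\zeta=O(X)$, this is (\ref{late}), with $\rho_*=6\cE_*/\hk$.

If $\cE_*>0$, then $m_r^2\zeta^2+\theta^2$ is comparable to $\bar a^{-3}$ and to $X^2$. By (\ref{a1}), the vector $(m_r\zeta,\theta)$ then rotates with angular frequency $m_r+O(X)$. This is the oscillation referred to in section 5.3.

\end{document}
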